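\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\G}{\Gamma}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
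\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{qu}[equation]{Question}

\begin{document}

\title{Noetherian criteria for twisted rings of birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keeler showed that the twisted homogeneous coordinate rings of an automorphism are all noetherian exactly when the automorphism is quasi-unipotent. We prove a corresponding criterion for birational self-maps of smooth projective varieties, in every dimension and characteristic.

For a sufficiently ample invertible sheaf, the twisted ring is right noetherian if and only if the map has dynamical degree $1$ and its space of forward orbits is a noetherian topological space. The second condition is equivalent to a form of critical density. When the criterion holds, all finitely generated graded modules come from sheaves, and both the GK-dimension and the order of degree growth are integers.
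\end{abstract}

\maketitle

\section{Introduction}

The twisted homogeneous coordinate ring $B(X,\sigma,\LL)$ of \cite{ATV,AV} is built from an automorphism $\sigma$ of a projective scheme $X$. Keeler \cite{Ke} proved that it is noetherian for all ample $\LL$ if and only if $\sigma$ acts quasi-unipotently on numerical classes of divisors. Its GK-dimension is then an integer, whose values are studied in \cite{LOZ,HJ}.

It has since become clear that there are many more noetherian graded subalgebras of the rings $k(X)[t;\sigma]$. The na\"ive blowups of \cite{Ro,KRS} are noetherian when the orbit of the blown-up point is \emph{critically dense}, that is, infinite and meeting each proper subvariety in a finite set. These rings and their relatives occur in the classification theorems for birationally commutative surfaces \cite{RSt,Si2}. In all of that work $\sigma$ is still an automorphism of a projective model.

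Rogalski and Sierra \cite{RSi} then found noetherian algebras of GK-dimension $4$ attached to birational maps of $\PP^1\times\PP^1$ which are not conjugate to automorphisms. Their sheaves do not form an ample sequence, so the method of \cite{AV,Ke} does not apply, and the proof is specific to their family. This leaves the following problem.

\begin{qu}
Which birational maps have noetherian twisted rings?
\end{qu}

We answer it in the following setting. Let $k$ be an algebraically closed field, $X$ a smooth projective variety of dimension $d\geq1$, and $\G$ a Gorenstein projective variety with birational morphisms
\[
X\xleftarrow{\ p\ }\G\xrightarrow{\ q\ }X .
\]
Put $\sigma=qp^{-1}$. In characteristic zero every birational self-map of $X$ arises in this way, with $\G$ smooth. Let $\G_0=X$, and let
\[
\G_n=\G\times_X\dots\times_X\G=\{(\gamma_1,\dots,\gamma_n): q(\gamma_i)=p(\gamma_{i+1})\}
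\]
be the scheme of \emph{paths} of length $n$. It has maps $x_0=p\gamma_1$ and $x_i=q\gamma_i$ to $X$. For an invertible sheaf $\LL$ on $\G$, set
\[
\LL_n=\gamma_1^*\LL\otimes\dots\otimes\gamma_n^*\LL,\qquad
B=B(\G,\LL)=\bigoplus_{n\geq0}H^0(\G_n,\LL_n).
\]
Sections are multiplied using $\G_{m+n}=\G_m\times_X\G_n$, as is done for truncated point schemes in \cite{ATV}. If $p$ and $q$ are isomorphisms, this is the usual twisted ring.

Two invariants control $B$. The first is the dynamical degree
\[
\lambda(\sigma)=\limsup_n\,(\deg\sigma^n)^{1/n},\qquad \deg\sigma^n=((\sigma^n)^*H.H^{d-1}),
\]
where $H$ is ample. For an automorphism, $\lambda(\sigma)=1$ means quasi-unipotence. The second is the \emph{orbit space} $\G_\infty=\varprojlim\G_n(k)$, with the inverse limit of the Zariski topologies. Its points are the \emph{orbits} $(\gamma_1,\gamma_2,\dots)$.

Let $\Ind\subset X$ be the closed set over which $p$ is not an isomorphism. For $z\in X$, let $\beta(z)$ be the supremum over $n$ of the dimension of the fibre of $x_0\colon\G_n\to X$ at $z$. Consider the following conditions.
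\begin{enumerate}
\item[(T1)] Every orbit has $x_i\in\Ind$ for only finitely many $i$.
\item[(T2)] Let $V\subset X$ be a subvariety of positive dimension, such that each $x_0\colon\G_n\to X$ is an isomorphism over the generic point of $V$. Then the set $\{z\in V:\beta(z)\geq\dim V\}$ is not dense in $V$.
\end{enumerate}

\begin{theorem}[See Remark~\ref{rem:main}]\label{th:main}
There is an ample invertible sheaf $\LL^\circ$ on $\G$ such that, whenever $\LL\otimes(\LL^\circ)^{-1}$ is nef, the following are equivalent:
\begin{enumerate}
\item $B(\G,\LL)$ is right noetherian.
\item $\lambda(\sigma)=1$, and $\G_\infty$ is a noetherian topological space.
\item $\lambda(\sigma)=1$, and \textup{(T1)} and \textup{(T2)} hold.
\end{enumerate}
\end{theorem}

If $p$ and $q$ are isomorphisms, then $\G_\infty=X$ and we recover Keeler's condition. If $\sigma$ is an automorphism and $p$ blows up a point, then (T1) and (T2) say that the backward orbit of that point is critically dense. The theorem has these consequences.

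\begin{theorem}\label{th:cons}
Suppose that the conditions of Theorem~\ref{th:main} hold.
\begin{enumerate}
\item $B$ is a domain generated in degree $1$. Every finitely generated graded right $B$-module agrees in high degree with the module of sections of a coherent sheaf on $X$, and has a rational Hilbert series.
\item $\GKdim B$ is an integer independent of $\LL$, and $\deg\sigma^n\asymp n^\kappa$ for an integer $\kappa$.
\end{enumerate}
\end{theorem}

Part (1) is proved in \S\ref{S:cor} and part (2) in \S\ref{S:GK}. There we also apply the criterion to linear $q$-difference equations. This gives, for each $d\geq2$, two-sided noetherian rings of GK-dimension $d+2$, a value that no automorphism of a $d$-fold can produce.

Keeler's proof uses the ample cone in a fixed finite-dimensional space. Here the varieties $\G_n$ may have unbounded Picard number, and the vanishing statement which defines $\sigma$-ampleness can fail. We use instead the functor $\cG\mapsto Rq_*(Lp^*\cG\otimes\LL)$ on the derived category of $X$. Its action on numerical $K$-theory makes the leading coefficients of certain Hilbert functions discrete. Discreteness produces sections on each subvariety, and these sections let us filter every cohomology sheaf by sheaves for which vanishing does hold.

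Several ideas come from earlier work. Rogalski and Sierra \cite{RSi} saw that higher cohomology should be proved noetherian when it does not vanish. Nevins and Sierra \cite{NS} showed that the point spaces of a class of noetherian algebras, modelled on na\"ive blowups, are noetherian. Condition (T2) is a relative of Sierra's critical transversality \cite{Si1}. The almost invariant subspaces in Proposition~\ref{prop:sections} are of the kind used in \cite{Zh}, and our d\'evissage is patterned on the proof of the Nakai criterion \cite{Kl}.

We do not treat singular $X$, or sheaves $\LL$ which are only slightly ample. Thus Theorem~\ref{th:main} is not a classification of all noetherian birationally commutative algebras, and it does not contain the singular cases of \cite{Ke,KRS} or the particular polarization of \cite{RSi}.

\section{Reductions}

Varieties are reduced and irreducible, and points are closed unless otherwise stated. We write $D^b$ for the bounded derived category of coherent sheaves, and usually omit pullbacks of invertible sheaves.

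Let $\pi\colon\G_{n+1}\to\G_n$ and $\pi_n\colon\G_\infty\to\G_n$ be the truncation maps, and let $s\colon\G_\infty\to\G_\infty$ delete $\gamma_1$. Every path can be extended in both directions. By Zariski's main theorem, $p$ has infinite fibres over $\Ind$.

For a closed set $Z\subset\G_\infty$, put $Z_n=\pi_n(Z)$. Call $Z$ \emph{finitely determined} if $Z=\pi_m^{-1}Z_m$ for some $m$. Each $\G_n$ is noetherian and $\pi$ is proper, so lifting points one step at a time gives the following facts.
\begin{enumerate}
\item[(a)] $Z_n$ is closed, and $Z=\bigcap_n\pi_n^{-1}Z_n$. We give $Z_n$ its reduced structure.
\item[(b)] For a chain of closed sets, $(\bigcap Z^\alpha)_n=\bigcap Z^\alpha_n$. So if the intersection is finitely determined, it is a member of the chain.
\item[(c)] The map $s$ preserves closed sets and finitely determined closed sets.
\end{enumerate}
In particular, $\G_\infty$ is noetherian if and only if all its closed subsets are finitely determined.

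\begin{lemma}\label{lem:bad}
Suppose that \textup{(T1)} holds and that $\G_\infty$ is not noetherian. Then there are a subvariety $V$ satisfying the hypotheses of \textup{(T2)}, of dimension $e$, and a smooth dense open set $V^\circ\subset V$, such that:
\begin{enumerate}
\item for each $n$, the preimage $x_0^{-1}V^\circ\subset\G_n$ is the union of a variety of dimension $e$ and finitely many fibres;
\item the points $z\in V^\circ$ with $\beta(z)\geq e$ are dense in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b) and Zorn's lemma, there is a minimal closed set $Y$ which is not finitely determined. It is irreducible. Applying (T1) to one orbit in $Y$, choose $j$ with $x_i(Y)\not\subset\Ind$ for all $i\geq j$. Put $V=x_j(Y)$ and $Y'=s^jY$. Each $x_0\colon\G_n\to X$ is an isomorphism over the generic point of $V$, and $Y'_n$ is the strict transform of $V$.

By (c), all proper closed subsets of $Y'$ are finitely determined. We claim that $Y'$ is not. Let $U\subset V$ be a dense open set over which $Y_j\to V$ is flat. Over $U$, the scheme $Y_j\times_VY'_n$ is flat over $Y'_n$. It is therefore irreducible, with support $Y_{j+n}$. So an orbit $\gamma$ with $x_j(\gamma)\in U$ lies in $Y$ if and only if $\pi_j\gamma\in Y_j$ and $s^j\gamma\in Y'$. The part of $Y$ over $V\setminus U$ is finitely determined by minimality. Hence $Y$ would be finitely determined if $Y'$ were. We may thus replace $Y$ by $Y'$. Note that $e=\dim V\geq1$, since otherwise $Y=x_0^{-1}V$.

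Call a component $W\neq Y_{n+1}$ of $\pi^{-1}Y_n$ \emph{new at step $n$}. It lies in $x_n^{-1}\Ind$. It has dimension at least $e$, because $\pi^{-1}Y_n$ is locally cut out in $Y_n\times\G$ by $d$ equations.

Let $H$ be a hyperplane section of $X$ not containing $V$, and put $Z=Y\cap x_0^{-1}H$. All closed subsets of $Z$ are finitely determined, so $Z$ has finitely many components. By (T1), there is $n_0$ such that, for $n\geq n_0$, we have $Z_{n+1}=\pi^{-1}Z_n$ and no component of $Z_{n+1}$ lies in $x_n^{-1}\Ind$. Let $W$ be new at such a step. If $W$ met $x_0^{-1}H$, the intersection would have dimension at least $e-1$ and lie in $Z_{n+1}$. It would then contain a component of $Z_{n+1}$, which is impossible. So $x_0(W)$ is a point.

Let $V^\circ$ be the smooth locus of $V$, minus the images of the components which are new before step $n_0$. Then (1) holds. Suppose that all new components lay over a proper closed set $D\subset V$. Since $Y\cap x_0^{-1}D$ is finitely determined, there would be no new components for $n\gg0$, and $Y$ would be finitely determined. This proves (2).
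\end{proof}

\begin{prop}\label{prop:T}
The space $\G_\infty$ is noetherian if and only if \textup{(T1)} and \textup{(T2)} hold.
\end{prop}

\begin{proof}
Sufficiency is Lemma~\ref{lem:bad}. If $\G_\infty$ is noetherian, each single orbit is finitely determined, which gives (T1). For $V$ as in (T2), the set $x_0^{-1}V\subset\G_\infty$ has finitely many components. Only the strict transform dominates $V$, and its fibres in $\G_n$ have dimension less than $\dim V$. This gives (T2).
\end{proof}

The paths with $x_0,\dots,x_{n-1}\notin\Ind$ form a copy of a dense open subset of $X$. Their closure is the \emph{main component} $\G'_n$ of $\G_n$. Any $n$ consecutive steps of a path in $\G'_N$ form a path in $\G'_n$.

\begin{lemma}\label{lem:prefix}
Assume \textup{(T1)}. Given $z\in X$ and $m\geq1$, there is a path of length at least $m$ which ends at $z$ and whose first $m$ steps lie in $\G'_m$. If $\G_\infty$ is noetherian, then every $\G_n$ is irreducible.
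\end{lemma}

\begin{proof}
Suppose there is no such path. Then along any path of length $j$ ending at $z$, each block of $m$ consecutive points among $x_0,\dots,x_{j-1}$ meets $\Ind$. The paths with this last property form a nonempty closed subset of $\G_j$ for every $j$. By (b), some orbit meets $\Ind$ infinitely often, contrary to (T1).

If $\G_\infty$ is noetherian, then $\bigcap_N\pi_N^{-1}\G'_N=\pi_m^{-1}\G'_m$ for some $m$. Given $w\in\G_n$, precede it by a path as above with $z=x_0(w)$. The resulting path lies in a main component, so $w\in\G_n'$.
\end{proof}

We now fix $\LL^\circ$. Choose a very ample $\OO_X(1)$, and call a coherent sheaf $G$ on $X$ \emph{regular} if $H^j(X,G(-j))=0$ for $j>0$. Choose $r\geq1$ with $\OO_X(r)$ regular. Put $\omega_p=\omega_\G\otimes p^*\omega_X^{-1}$.

Fujita's theorem \cite{Fj} says that, for a coherent sheaf $F$ and an ample $\cH$ on a projective scheme, there is $c$ such that $H^j(F\otimes\cH^c\otimes\cN)=0$ for all $j>0$ and all nef $\cN$. By this theorem and Castelnuovo--Mumford regularity, there is an ample $\cA$ on $\G$ with the following properties. Call $\cM$ \emph{large} if $\cM\otimes\cA^{-1}$ is nef. Then for all large $\cM$:
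\begin{enumerate}
\item[(A1)] $\cM$ is very ample, and $\cM\otimes\omega_p^{-1}$ is globally generated;
\item[(A2)] $H^j(\G,\cM\otimes p^*\OO(a)\otimes q^*\OO(b))=0$ for $j>0$, $a\geq-(d+2)r$ and $b\geq-d$;
\item[(A3)] if some $\G_n$ is reducible, then for the least such $n$ the ideal sheaf of $\G_n'$, twisted by $\cM_n$, is globally generated.
\end{enumerate}
Set $\LL^\circ=\cA^{d+2}$. From now on $\LL\otimes\cA^{-d-2}$ is nef. We write $\cM_{m,n}=\bigotimes_{m<i\leq n}\gamma_i^*\cM$.

\emph{For the rest of this section, assume that all $\G_n$ are irreducible.} They then have dimension $d$. The subscheme $\G_{m+n}\subset\G_m\times\G_n$ is locally defined by the $d$ equations of the diagonal of $X$. By induction these form a regular sequence, $\G_n$ is a Gorenstein variety, and
\begin{equation}\label{eq:omega}
\omega_{\G_n}=x_0^*\omega_X\otimes(\omega_p)_n .
\end{equation}
So $B$ is a domain. Also $\G_m$ and $\G_n$ are Tor-independent over $X$, and $L\pi^*$ is computed by a Koszul complex of length $d$. Define
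\[
T_\cM\colon D^b(X)\to D^b(X),\qquad T_\cM\cG=Rq_*(Lp^*\cG\otimes\cM),\qquad T=T_\LL .
\]
Tor-independent base change gives, for $\cK\in D^b(\G_n)$,
\begin{equation}\label{eq:bc}
\begin{aligned}
Lp^*Rx_{n*}\cK&=R\gamma_{n+1*}L\pi^*\cK,\\
T_\cM Rx_{n*}\cK&=Rx_{n+1*}(L\pi^*\cK\otimes\gamma_{n+1}^*\cM).
\end{aligned}
\end{equation}
We obtain a cohomological functor from $D^b(X)$ to graded right $B$-modules,
\[
M^i(\cG)=\bigoplus_{n\geq0}H^i(\G_n,Lx_0^*\cG\otimes\LL_n)=\bigoplus_{n\geq0}H^i(X,T^n\cG).
\]
Write $M=M^0$, so that $M(\OO_X)=B$.

\begin{definition}
An irreducible closed set $Y\subset\G_\infty$ is \emph{flat from $m$} if $x_n(Y)\not\subset\Ind$ and $L\pi^*\OO_{Y_n}=\OO_{Y_{n+1}}$ for all $n\geq m$. The varieties $Y_n$, $n\geq m$, are then birational, and we call their dimension $e$ the dimension of $Y$. Put $v_n(Y)=(\cA_n^e.Y_n)$. An invertible sheaf $\cF$ on such a $Y_n$ is \emph{good} if $Rx_{n*}\cF$ is a regular sheaf.
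\end{definition}

Good sheaves have no higher cohomology. The space $\G_\infty$ is flat from $0$, and we put $v_n=v_n(\G_\infty)$. The next lemma is the reason that a topological hypothesis suffices in Theorem~\ref{th:main}.

\begin{lemma}\label{lem:flat}
If $\G_\infty$ is noetherian, then every irreducible closed $Y$ is flat from some $m$. Moreover $v_n(Y)=O(v_n)$.
\end{lemma}

\begin{proof}
Fix an orbit $y\in Y$. Choose $m\geq1$ such that $Y=\pi_m^{-1}Y_m$ and $x_i(y)\notin\Ind$ for $i\geq m$, and put $e=\dim Y_m$. For $c\geq1$, let $S_c\subset Y_m$ be the closed locus where the Cohen--Macaulay defect $\dim-\depth$ is at least $c$. Since $Y_m$ is reduced, $\dim S_c\leq e-c-1$.

The map $\G_n\to\G_m$ is a local isomorphism at $\pi_ny$. So a component of $\pi_m^{-1}S_c$ passing through $y$ has image of dimension at most $e-c-1$ in each $\G_n$. Remove from $Y$ the finitely many components, for all $c$, which miss $y$. What remains is an open neighbourhood of $y$. For $n\gg0$ it is the preimage of an open set $U_n\subset Y_n$, and the preimage of $S_c$ has codimension at least $c+1$ in $U_n$.

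Let $w$ be a scheme point of $U_n$ of codimension $h$. The local ring of $Y_m\times\G_{n-m}$ at $w$ has dimension $h+d$, and has the same defect $c$ as $Y_m$ has at the image of $w$. Either $c=0$ or $h\geq c+1$. So its depth is at least $d+\min(h,1)$. This holds for all $w$. Hence the $d$ equations of the diagonal form a regular sequence along $U_n$, and their zero scheme has no embedded points. That scheme is generically reduced, so it equals $U_n$.

Thus the derived pullback of $\OO_{Y_m}$ is $\OO_{Y_n}$ along $U_n$ for all $n\gg0$. Comparing $n$ with $n+1$ gives $L\pi^*\OO_{Y_n}=\OO_{Y_{n+1}}$ along $U_{n+1}$. Finitely many such neighbourhoods cover $Y$, which proves the first claim.

Finally, $Y_m$ is cut out by sections of some $\cA_m^c$. So $Y_n$ is cut out as a set by sections of $\cA_n^c$, and B\'ezout's inequality gives $v_n(Y)\leq c^dv_n$.
\end{proof}

\begin{lemma}\label{lem:good}
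Let $Y$ be flat from $m$, let $\cF$ be good on $Y_n$ with $n\geq m$, and let $\cM$ be large.
\begin{enumerate}
\item The sheaf $\cF'=\cF\otimes\gamma_{n+1}^*\cM$ on $Y_{n+1}$ is good, and the map $H^0(\cF)\otimes H^0(\cM)\to H^0(\cF')$ is onto.
\item If $n\geq1$ and $\cF\otimes\cA_n^{-t}$ is good for $0\leq t\leq d$, then $v_n(Y)\leq2^dh^0(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=x_{n*}\cF$. By the first formula of \eqref{eq:bc}, $Lp^*G$ has no cohomology in negative degrees, so it is a sheaf. Let $K$ be the kernel of the surjection $H^0(G)\otimes\OO_X\to G$. The cohomology sequence shows that $K(r)$ is regular. Repeating this, we obtain a resolution of $G$ whose $i$th term is a sum of copies of $\OO_X(-ir)$. It remains exact after applying $p^*$. By (A2), both $p^*G\otimes\cM\otimes q^*\OO(b)$ and $p^*K\otimes\cM\otimes q^*\OO(b)$ have no higher cohomology for $b\geq-d$. The first statement says that $T_\cM G$ is a regular sheaf. The second gives the surjectivity.

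For (2), the numbers $\chi(\cF\otimes\cA_n^{-t})$, $0\leq t\leq e$, lie between $0$ and $h^0(\cF)$. Their $e$th finite difference is $\pm v_n(Y)$.
\end{proof}

\begin{lemma}\label{lem:growth}
The ring $B$ is generated in degree $1$, and $\dim B_n\asymp v_n$. There is a constant $C$ with
\begin{equation}\label{eq:vol}
C^{-1}\deg\sigma^n\leq v_n\leq C\Bigl(\sum_{i\leq n}\deg\sigma^i\Bigr)^d .
\end{equation}
So $v_n$ grows subexponentially if and only if $\lambda(\sigma)=1$.
\end{lemma}

\begin{proof}
By (A2), large sheaves are good on $\G_1$. So Lemma~\ref{lem:good} shows that $B$ is generated in degree $1$ and that $v_n\leq2^d\dim B_n$. On a variety of dimension $e$, a very ample $\cF$ satisfies
\begin{equation}\label{eq:upper}
h^0(\cF)\leq(\cF^e)+e .
\end{equation}
Hence $\dim B_n=O(v_n)$.

Let $h_i=x_i^*\OO_X(1)$. For a fixed $\epsilon>0$, the classes $\cA_n-\epsilon h_0$ and $\cA_n-\epsilon h_n$ are nef. This gives the first inequality of \eqref{eq:vol}. Since $q^*\OO(1)$ is big, $(\cA_n.h_0^{d-1})$ is at most a constant times $\sum_{i\leq n}\deg\sigma^i$. The Khovanskii--Teissier inequality $v_n(h_0^d)^{d-1}\leq(\cA_n.h_0^{d-1})^d$ \cite[\S1.6]{La} gives the second.
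\end{proof}

\section{The non-transverse case}

Here we prove that the conditions are necessary. The main point is that a large fibre of $\G_n\to X$ can be detected using the fixed sheaf $\LL$, however large $n$ may be.

\begin{lemma}\label{lem:fibre}
Assume that all $\G_n$ are irreducible, and put $\cI_n=Rx_{0*}\LL_n$ for $n\geq1$. Suppose that the fibre $F$ of $x_0\colon\G_n\to X$ at $z$ has dimension $f$. Then the lowest nonzero cohomology of $k(z)\otimes^L\cI_n$ lies in degree $-f$.
\end{lemma}

\begin{proof}
We have $k(z)\otimes^L\cI_n=R\G(\G_n,Lx_0^*k(z)\otimes\LL_n)$. Near $F$, the complex $Lx_0^*k(z)$ is a Koszul complex on $d$ generators of an ideal of grade $d-f$. So its lowest cohomology sheaf lies in degree $-f$, and is
\[
\mathcal Ext^{d-f}(\OO_F,\OO_{\G_n})=\omega_F\otimes\omega_{\G_n}^{-1}.
\]
We must show that this sheaf has a nonzero section after twisting by $\LL_n$.

Let $W$ be a reduced component of $F$ of dimension $f$. The torsion-free sheaf $\omega_W$ embeds in $\omega_F$. By \eqref{eq:omega} and (A1), the restriction of $\omega_{\G_n}^{-1}\otimes\LL_n\otimes\cA_n^{-f-1}$ to $W$ is globally generated. So it suffices to find a nonzero section of $\omega_W\otimes\cA_n^{f+1}$.

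Choose a finite map $\phi\colon W\to\PP^f$ with $\phi^*\OO(1)=\cA_n$. By duality,
\[
H^0(W,\omega_W\otimes\cA_n^{f+1})=\operatorname{Hom}(\phi_*\OO_W,\OO_{\PP^f}).
\]
A polynomial ring over a field is a direct summand of every module-finite extension ring \cite{Ho}. Applied to the homogeneous coordinate ring of $W$, this shows that the last group is nonzero.
\end{proof}

\begin{theorem}\label{th:nec}
If $B$ is right noetherian, then $\lambda(\sigma)=1$ and $\G_\infty$ is noetherian.
\end{theorem}

\begin{proof}
We first prove (T1). The sections vanishing along an orbit $\gamma$ form a right ideal $J_\gamma$, generated in degrees at most $m$, say. If $\pi_m\gamma'=\pi_m\gamma$, then $J_\gamma\subset J_{\gamma'}$. Since each $\LL_n$ with $n\geq 1$ is very ample, $\gamma'=\gamma$. So $x_i(\gamma)\notin\Ind$ for $i\geq m$.

Next suppose that some $\G_n$ is reducible, with $n$ least, and take $w\in\G_n\setminus\G_n'$. The sections vanishing on the main components form an ideal $J$. Let it be generated as a right ideal in degrees at most $m$. Then $J$ vanishes on every path whose first $m$ steps lie in $\G'_m$. Take a path $\gamma\in\G_j$ as in Lemma~\ref{lem:prefix}, ending at $x_0(w)$. Choose $b\in B_j$ with $b(\gamma)\neq0$ and, by (A3), $u\in J_n$ with $u(w)\neq0$. Then $bu\in J$ does not vanish at $(\gamma,w)$, a contradiction. So all $\G_n$ are irreducible.

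A right noetherian connected graded algebra has subexponential growth \cite[Theorem~0.1]{SZ}. Hence $\lambda(\sigma)=1$ by Lemma~\ref{lem:growth}.

For $c\geq r$, Lemma~\ref{lem:good} shows that $M(\OO_X(c))$ is finitely generated and that $M^i(\OO_X(c))=0$ for $i\neq0$. These sheaves generate $D^b(X)$ under shifts, cones and direct summands \cite[Theorem~4]{Or}. Therefore $M^i(\cG)$ is noetherian for all $i$ and all $\cG\in D^b(X)$.

Now suppose that $\G_\infty$ is not noetherian. Take $V$, $V^\circ$ and $e$ from Lemma~\ref{lem:bad}, and put
\[
\cK_n=\OO_V\otimes^L\cI_n=Rx_{0*}(Lx_0^*\OO_V\otimes\LL_n).
\]
Thus $M^i(\OO_V)_n=H^i(X,\cK_n)$. For infinitely many $z\in V^\circ$, there is an $n$ for which the fibre of $\G_n$ at $z$ has dimension $f\geq e$. Fix such $z$ and $n$.

Near $z$, the variety $V$ is defined by $d-e$ equations. By Lemma~\ref{lem:bad}(1), they remain a regular sequence on $\G_n$ over a punctured neighbourhood of $z$. So $\cK_n$ has no cohomology in negative degrees on that punctured neighbourhood. Since $\cI_n$ is perfect,
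\[
R\!\operatorname{Hom}(k(z),\cK_n)=R\!\operatorname{Hom}(k(z),\OO_V)\otimes_k(k(z)\otimes^L\cI_n).
\]
By Lemma~\ref{lem:fibre}, this complex has nonzero cohomology in degree $e-f\leq0$.

Let $a$ be least with $\cH^a(\cK_n)_z\neq0$. Then $-d\leq a\leq e-f$. If $a<0$, this stalk has finite length. If $a=0$, then $e=f$ and $\operatorname{Hom}(k(z),\cH^0(\cK_n))\neq0$. In either case there is a morphism $k(z)[-a]\to\cK_n$ which is nonzero on $\cH^a$. It gives an element $u_z\in M^a(\OO_V)_n$ whose germ in $\cH^a(\cK_n)$ is nonzero at $z$ and zero at every other point.

One value of $a$ occurs for an infinite sequence of points $z_1,z_2,\dots$. Right multiplication by an element of $B_j$ is induced by a morphism $\cK_n\to\cK_{n+j}$ on $X$, so it preserves the vanishing of germs. Hence $u_{z_{l+1}}\notin u_{z_1}B+\dots+u_{z_l}B$ for every $l$. This is impossible, because $M^a(\OO_V)$ is noetherian.
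\end{proof}

\section{The transverse case}

Throughout this section $\lambda(\sigma)=1$ and $\G_\infty$ is noetherian. By Lemma~\ref{lem:prefix}, all $\G_n$ are irreducible. By Lemmas~\ref{lem:flat} and~\ref{lem:growth}, each sequence $v_n(Y)$ grows subexponentially.

\begin{lemma}\label{lem:quasi}
For each invertible sheaf $\cM$ on $\G$ there is an integer $N$ with the following property. Let $\cE,\cG\in D^b(X)$, and suppose that $\chi(\cE\otimes^LT_\cM^n\cG)$ grows subexponentially. Then for $n\gg0$ it is a quasi-polynomial in $n$, of period dividing $N$, with coefficients in $N^{-1}\mathbb Z$.
\end{lemma}

\begin{proof}
The quotient of $K_0(X)$ by the kernel of the pairing $\chi(\cE\otimes^L\cG)$ is free of finite rank. This follows from Riemann--Roch and the finiteness of numerical equivalence \cite[Example~19.1.4]{Fl}. The functor $T_\cM$ acts on the quotient, because
\[
\chi(\cE\otimes^LT_\cM\cG)=\chi(Rp_*(Lq^*\cE\otimes\cM)\otimes^L\cG).
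\]
So all our sequences satisfy one linear recurrence, with monic characteristic polynomial $P\in\mathbb Z[t]$. The minimal polynomial of a subexponential sequence divides $P$ and has its roots in the closed unit disc. By Kronecker's theorem, these roots are zero or roots of unity. This bounds the period and the degree in terms of $P$. Since the values are integers, it also bounds the denominators.
\end{proof}

Call an irreducible closed set $Y\subset\G_\infty$ \emph{settled} if each map $x_i\colon Y_n\to x_i(Y)$, $0\leq i\leq n$, is birational. The whole space $\G_\infty$ is settled.

\begin{lemma}\label{lem:settled}
If $Y$ is irreducible and closed, then $s^jY$ is settled for $j\gg0$.
\end{lemma}

\begin{proof}
After a shift, $x_i(Y)\not\subset\Ind$ for all $i$. Then $Y_n\to x_0(Y)$ is birational, and $x_i(Y)$ dominates $x_{i+1}(Y)$. After another shift, all these varieties have the same dimension $e$. Let $D_n$ be the degree of $Y_n\to x_n(Y)$. Then $D_n$ divides $D_{n+1}$, and it suffices to bound $D_n$.

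The positive integer $a_n=((x_n^*\OO(1))^e.Y_n)$ is divisible by $D_n$, and $a_n=O(v_n(Y))$. If $Y$ is flat from $m$, then $a_n$ is the $e$th difference in $t$ of
\[
\chi(\OO_X(t)\otimes T_{\OO_\G}^{\,n-m}Rx_{m*}\OO_{Y_m}).
\]
By Lemma~\ref{lem:quasi}, $a_n$ agrees with a nonzero polynomial on some arithmetic progression. Some iterated difference along this progression is a nonzero constant. Every $D_j$ divides that constant.
\end{proof}

Write $\LL=\cA\otimes\cM$. The factor $\cM$ will be used to produce sections, while the factor $\cA$ keeps sheaves good. The next result takes the place of Keeler's theorem that the divisors $D+\sigma D+\dots+\sigma^{n-1}D$ eventually exceed any given divisor.

\begin{prop}\label{prop:sections}
Let $Y$ be settled and flat from $m\geq1$. For every invertible sheaf $\cN$ on $Y_m$, there is $n\geq m$ with $H^0(Y_n,\cN\otimes\cM_{m,n})\neq0$.
\end{prop}

\begin{proof}
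By Serre vanishing, choose a very ample $\cN_0$ on $Y_m$ such that $\cN_0\otimes\cA_m^{-t}$ is good for $0\leq t\leq d$. For $m\leq j\leq n$, put
\[
\cE_{j,n}=\cN_0\otimes\cA_{m,j}\otimes\cM_{m,n},\qquad f_j(n)=h^0(Y_n,\cE_{j,n}).
\]
Since $\cM\otimes\cA^{-d}$ is large, Lemma~\ref{lem:good}(1) shows that $\cE_{j,n}\otimes\cA_n^{-t}$ is good for $0\leq t\leq d$. By Lemma~\ref{lem:good}(2) and \eqref{eq:upper},
\begin{equation}\label{eq:sandwich}
2^{-d}v_n(Y)\leq f_j(n)\leq Cv_n(Y),
\end{equation}
with $C$ independent of $j$ and $n$.

We have $f_j(n)=\chi(T_\cM^{n-j}x_{j*}\cE_{j,j})$, so Lemma~\ref{lem:quasi} applies. Multiplying by sections of $\cM$ and of $\cA$ shows that $f_j(n)$ is nondecreasing in both $n$ and $j$. Therefore
\[
f_j(n)=\mu_jn^\delta+o(n^\delta),\qquad 0<\mu_j\in N^{-1}\mathbb Z,\qquad\mu_j\leq\mu_{j+1}.
\]
Here $N$ is independent of $j$. By \eqref{eq:sandwich}, so is $\delta$, and the $\mu_j$ are bounded. Hence $\mu_j=\mu_{j+1}$ for some $j$, which we fix.

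Let $E_n=H^0(Y_n,\cE_{j,n})$. Consider the rational functions $g$ on $Y_m$ for which $\{u\in E_n:gu\in E_n\}$ has codimension $o(\dim E_n)$ in $E_n$. They form a subfield of $k(Y_m)$ containing $k$. Let $a,a'$ be sections of $\cA$ whose pullbacks by $\gamma_{j+1}$ are nonzero on $Y$. Both $aE_n$ and $a'E_n$ lie in $H^0(\cE_{j+1,n})$, which has dimension $(1+o(1))\dim E_n$. So $a/a'$ lies in the subfield. These ratios generate $k(Y_m)$, since $\cA$ is very ample and $Y$ is settled. Thus the subfield is all of $k(Y_m)$.

Choose a very ample $\cS$ on $Y_j$ such that $\cS\otimes\cN\otimes(\cN_0\otimes\cA_{m,j})^{-1}$ has a nonzero section. Let $s_0,\dots,s_l$ be a basis of $H^0(\cS)$. For $n\gg0$ there is a nonzero $u\in E_n$ with $us_i/s_0\in E_n$ for all $i$. The $s_i$ have no common zero, so $u/s_0$ is a global section of $\cE_{j,n}\otimes\cS^{-1}$. The product of these two sections is the one required.
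\end{proof}

\begin{definition}
A sheaf on $X$ is \emph{basic} if it has the form $x_{n*}\cF$, where $Y$ is settled and $\cF$ is good on $Y_n$. A sheaf is \emph{tame} if it has a finite filtration with basic factors.
\end{definition}

A basic sheaf is regular, and is torsion-free of rank one on $x_n(Y)$. By Lemma~\ref{lem:good}, $T$ takes it to a basic sheaf of the same dimension. So tame sheaves are regular and are preserved by $T$, and $M$ is exact on short exact sequences of tame sheaves. If $\cG$ has tame cohomology sheaves, so does $T\cG$. The following is our substitute for $\sigma$-ampleness.

\begin{prop}\label{prop:tame}
For every $\cG\in D^b(X)$, the cohomology sheaves of $T^n\cG$ are tame for $n\gg0$.
\end{prop}

\begin{proof}
More generally, let $\cK\in D^b(\G_m)$. For $n\geq m$, let $\cK_n$ be its derived pullback to $\G_n$, tensored with $\LL_{m,n}$. We show that
\[
Rx_{n*}\cK_n=T^{n-m}Rx_{m*}\cK
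\]
has tame cohomology for $n\gg0$. Let $Z=\pi_m^{-1}\Supp\cK$. We induct on the largest dimension $e$ of a component of $Z$, the case $Z=\emptyset$ being trivial.

We may assume that the $e$-dimensional components of $Z$ are settled. Indeed, by Lemma~\ref{lem:settled}, $s^jZ$ is a finite union of settled sets of dimension at most $e$ for some $j\geq m$. Replace $\cK$ by $Rx_{j*}\cK_j\in D^b(\G_0)$. An orbit which starts in the support of this complex lies in $s^jZ$, so the assumption now holds.

Replacing $\cK$ by some $\cK_n$, we may also assume that $m\geq1$, that each component of $Z$ is flat from $m$, and that their images are the distinct components of $\Supp\cK$. Let $\ell$ be the total length of the cohomology of $\cK$ at the generic points of its $e$-dimensional components. It is unchanged when $\cK$ is replaced by $\cK_n$. We use a second induction, on $\ell$.

Let $Y$ be an $e$-dimensional component of $Z$, and $\eta$ the generic point of $Y_m$. Let $a$ be least with $\cH^a(\cK)_\eta\neq0$. The complex $\mathcal R=R\mathcal Hom(\OO_{Y_m}[-a],\cK)$ is bounded below with coherent cohomology, and $\cH^0(\mathcal R)_\eta$ is the socle of $\cH^a(\cK)_\eta$. For $c\gg0$, Serre's theorems show that $H^0(\G_m,\mathcal R\otimes\cA_m^c)$ generates $\cH^0(\mathcal R)\otimes\cA_m^c$. So there is a morphism
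\[
(\OO_{Y_m}\otimes\cA_m^{-c})[-a]\to\cK
\]
which is injective on $\cH^a$ at $\eta$.

Choose a good $\cN_1$ on $Y_m$. By Proposition~\ref{prop:sections}, for some $n$ there is a nonzero map of invertible sheaves on $Y_n$,
\[
\cF:=\cN_1\otimes\cA_{m,n}\to\cA_m^{-c}\otimes\LL_{m,n}.
\]
The sheaf $\cF$ is good by Lemma~\ref{lem:good}. Since $Y$ is flat from $m$, composition gives a triangle
\[
\cF[-a]\to\cK_n\to\cK'
\]
on $\G_n$. The support of $\cK'$ lies in that of $\cK_n$, and $\ell$ has dropped by one. By induction, $\cG'=Rx_{N*}\cK'_N$ has tame cohomology for $N\gg0$.

On $X$ we get a triangle $G[-a]\to\cG''\to\cG'$, where $\cG''=Rx_{N*}\cK_N$ and $G=x_{N*}(\cF\otimes\LL_{n,N})$ is basic. Let $\xi$ be the generic point of $x_N(Y)$. Its closure has dimension $e$. So the only points of $\Supp\cK_N$ over $\operatorname{Spec}\OO_{X,\xi}$ are generic points of $e$-dimensional components, and $\cG''_\xi$ is the direct sum of the stalks of $\cK_N$ at those points. Hence $G\to\cH^a(\cG'')$ is injective at $\xi$. As $G$ is torsion-free on $x_N(Y)$, the map is injective. The long exact sequence now gives $\cH^i(\cG'')=\cH^i(\cG')$ for $i\neq a$, together with
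\[
0\to G\to\cH^a(\cG'')\to\cH^a(\cG')\to0 .
\]
So $\cG''$ has tame cohomology.
\end{proof}

\begin{lemma}\label{lem:coker}
Let $\phi\colon G'\to G$ be a morphism of tame sheaves. For $N\gg0$ the cokernel $Q$ of $T^N\phi$ is tame, and the cokernel of $M(\phi)$ in degrees at least $N$ is $M(Q)$, up to a shift of grading.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tame} to the cone of $\phi$. For $N\gg0$ we get an exact sequence of tame sheaves
\[
0\to K\to T^NG'\to T^NG\to Q\to0.
\]
It remains such a sequence after applying any power of $T$. Its terms have no higher cohomology, so it is exact on global sections.
\end{proof}

\begin{theorem}\label{th:suff}
The module $M(G)$ is noetherian for every tame sheaf $G$. In particular, $B$ is right noetherian.
\end{theorem}

\begin{proof}
We induct on $e=\dim\Supp G$, and may assume that $G=x_{n*}\cF$ is basic. Then
\[
M(G)=\bigoplus_{N\geq n}H^0(Y_N,\cF\otimes\LL_{n,N}).
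\]
It suffices to consider graded submodules, and hence to show that $M(G)/uB$ is noetherian for each homogeneous $u\neq0$.

If $u$ has degree $j$, it is a morphism $\OO_X\to T^jG$. The induced map on modules is $b\mapsto ub$. The sheaf $T\OO_X$ is basic, so Lemma~\ref{lem:coker} applies to $Tu$. Thus $M(G)/uB$ agrees in high degree with $M(Q)$, where $Q$ is the tame cokernel of $T^N\OO_X\to T^{N+j}G$. This map is nonzero, because $uB_N\neq0$. Its target is torsion-free of rank one on a variety of dimension $e$. So $Q$ is zero or has support of dimension less than $e$, and $M(Q)$ is noetherian.

Finally, $B_{\geq1}$ is a shift of $M(T\OO_X)$.
\end{proof}

\begin{remark}\label{rem:main}
Theorem~\ref{th:main} follows from Proposition~\ref{prop:T} and Theorems~\ref{th:nec} and~\ref{th:suff}.
\end{remark}

\section{Corollaries}\label{S:cor}

\begin{cor}
Suppose that $B$ is right noetherian. Every finitely generated graded right $B$-module agrees in high degree with a shift of $M(G)$, for a tame sheaf $G$. Its Hilbert function is eventually a quasi-polynomial.
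\end{cor}

\begin{proof}
Choose a finite graded free presentation. Each entry of its matrix lies in some $B_j=\operatorname{Hom}(\OO_X,T^j\OO_X)$. So in high degree the presentation is induced by a morphism between direct sums of sheaves $T^i\OO_X$ with $i\geq1$. Lemma~\ref{lem:coker} gives the first claim. Since $\dim M(G)_n=\chi(T^nG)$ grows subexponentially, Lemma~\ref{lem:quasi} gives the second.
\end{proof}

With Lemma~\ref{lem:growth}, this proves Theorem~\ref{th:cons}(1).

Exchanging $p$ and $q$ replaces $B$ by its opposite ring, and forward orbits by backward orbits. It does not change the numbers $v_n$ computed from a given ample sheaf. Hence Theorem~\ref{th:main} and Lemma~\ref{lem:growth} give a two-sided criterion.

\begin{cor}\label{cor:two}
For sufficiently ample $\LL$, the ring $B$ is left and right noetherian if and only if $\lambda(\sigma)=1$ and the spaces of forward and of backward orbits are both noetherian.\qed
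\end{cor}

For automorphisms the two spaces coincide, which accounts for the left-right symmetry in \cite{Ke}. We do not know whether that symmetry persists.

\begin{qu}
If $\lambda(\sigma)=1$ and the space of forward orbits is noetherian, must the space of backward orbits be noetherian?
\end{qu}

\section{GK-dimension of $B$}\label{S:GK}

The next result is Theorem~\ref{th:cons}(2).

\begin{theorem}\label{th:GK}
Suppose that $B$ is right noetherian. Then there are integers $\delta$ and $\kappa$, independent of $\LL$, with $v_n\asymp n^\delta$ and $\deg\sigma^n\asymp n^\kappa$. Moreover,
\[
d+1\leq\GKdim B=\delta+1\leq d(\kappa+1)+1 .
\]
\end{theorem}

\begin{proof}
The function $\dim B_n$ is nondecreasing and eventually a quasi-polynomial. So $v_n\asymp\dim B_n\asymp n^\delta$ for an integer $\delta$. Since $B$ is finitely generated, $\GKdim B=\delta+1$.

The number $\deg\sigma^n=(h_n.h_0^{d-1})$ is a finite difference in $(a,b)$ of
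\[
\chi(\OO_X(b)\otimes T^n_{\OO_\G}\OO_X(a)).
\]
By Lemma~\ref{lem:quasi}, it is eventually a quasi-polynomial. Since $p^*\OO(1)$ is big, $\deg\sigma^{n+1}\leq C\deg\sigma^n$. So the quasi-polynomial has the same degree $\kappa$ on all residue classes.

The upper bound on $\delta$ is \eqref{eq:vol}. For the lower bound, expand $v_n$ as a sum of $n^d$ intersection numbers of nef and big divisors. Each is a positive integer.
\end{proof}

For an automorphism, $\kappa$ is even, and the GK-dimension is either $d+1$ or at least $d+3$ \cite[Theorem~6.1]{Ke}. Neither restriction survives for birational maps. The following example also shows how (T1) and (T2) are checked. For $d=2$ its maps are of the type studied in \cite{RSi}.

\begin{example}
\emph{For each $d\geq2$ there is a birational self-map of $X=\PP^1\times\PP^{d-1}$ over $\mathbb C$, with $\kappa=1$, whose rings $B(\G,\LL)$ are left and right noetherian of GK-dimension $d+2$ for all sufficiently ample $\LL$.}
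\end{example}

\begin{proof}
Choose $\alpha\in\mathbb C$ with $|\alpha|>1$, and $\tau\in\mathrm{GL}_d(\mathbb C)$, subject to two conditions. First, $|\alpha|$ and the absolute values of the eigenvalues of $\tau$ are multiplicatively independent. Second, the first basis vector $e_1$ and the first coordinate function $y_1$ have no zero coordinates with respect to an eigenbasis of $\tau$. For $b\neq1$ close to $1$, set
\[
\sigma(z,y)=(\alpha z,A(z)y),\qquad A(z)=\tau\cdot\diag\Bigl(\frac{z-1}{z-b},1,\dots,1\Bigr).
\]
Then $\deg\sigma^n=O(n)$, so $\lambda(\sigma)=1$. The graph $\G$ of $\sigma$ is the blowup of $X$ along the point $P=(1,[e_1])$ and the subvariety $\Lambda=\{z=b,\ y_1=0\}$.

Since $b\notin\alpha^{\mathbb Z}$, an orbit visits the fibres $z=1$ and $z=b$ at most once in all. So (T1) holds, and $\G_n$ is the blowup of $X$ along the disjoint centres $P_i=\sigma^{-i}P$ and $\Lambda_i=\sigma^{-i}\Lambda$, for $0\leq i<n$. The function $\beta$ equals $d-1$ at $P_i$, equals $1$ on $\Lambda_i$, and vanishes elsewhere. For (T2) it is therefore enough to prove two statements:
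\begin{enumerate}
\item a proper subvariety contains only finitely many $P_i$;
\item a curve dominating $\PP^1$ meets only finitely many $\Lambda_i$.
\end{enumerate}

Let $\rho=\diag(\rho_1,\dots,\rho_d)$ be the diagonal form of $A(0)$. The equation $A(z)F(z)=F(\alpha z)\rho$ has an invertible holomorphic solution near $z=0$, depending continuously on $b$ near $1$. Indeed, the Taylor coefficient $F_l$, for $l\geq1$, is found by inverting the operator $F_l\mapsto\alpha^lF_l\rho-A(0)F_l$. The inverse has norm $O(|\alpha|^{-l})$ uniformly in $b$, so the series converges by majorization.

In the coordinates $w=F(z)^{-1}y$, the map $\sigma$ is $(z,w)\mapsto(\alpha z,\rho w)$. Thus for $i\gg0$,
\[
P_i=(\alpha^{-i},[c_1\rho_1^{-i}:\dots:c_d\rho_d^{-i}]),\qquad
\Lambda_i=\Bigl\{z=b\alpha^{-i},\ \sum_jc'_j\rho_j^iw_j=0\Bigr\}.
\]
As $b\to1$, the constants $c_j$ and $c_j'$ tend to the coordinates of $e_1$ and $y_1$ in the eigenbasis. So they are nonzero. Choosing $b$ outside countably many proper real-analytic subsets, we may also assume that $|\alpha|,|\rho_1|,\dots,|\rho_d|$ are multiplicatively independent.

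A nonzero equation of a proper subvariety becomes a finite sum $\sum_Ig_I(z)w^I$ with holomorphic $g_I$. At $P_i$, its nonzero terms have absolute values comparable to $(|\alpha|^{-\operatorname{ord}g_I}|\rho^{-I}|)^i$. These rates are distinct, so the sum is nonzero for $i\gg0$. This proves (1).

A curve dominating $\PP^1$ has finitely many branches over $z=0$. On each branch, the nonzero coordinates $w_j$ are convergent Puiseux series in $z$, of rational orders $\nu_j$. The nonzero terms in the equation of $\Lambda_i$ then have absolute values comparable to $(|\rho_j||\alpha|^{-\nu_j})^i$. These rates are again distinct, which proves (2).

The same argument applies to $\sigma^{-1}$ at $z=\infty$, where $A(\infty)=\tau$. By Corollary~\ref{cor:two}, $B$ is noetherian on both sides.

It remains to compute $\delta$. Let $\zeta$ and $\eta$ be the hyperplane classes of the two factors, and take $\OO_X(1)$ of class $\zeta+\eta$. Let $E_i$ and $E_i'$ be the exceptional divisors over $P_i$ and $\Lambda_i$. On $\G_n$ we have $x_{i+1}^*\eta=x_i^*\eta+\zeta-E_i-E_i'$. With $N=n+1$, this gives
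\[
h_0+\dots+h_n=N\eta+N\zeta+\sum_{m=1}^{n}m(\zeta-E_{n-m}-E'_{n-m}).
\]
Subtracting $mE_i$ lowers the top self-intersection by $m^d$. Subtracting $mE_i'$ lowers it by $(N-m)^d-N^d+dmN^{d-1}$. Therefore
\[
v_n\asymp\bigl((h_0+\dots+h_n)^d\bigr)=dN^d+\sum_{m=1}^n\bigl(N^d-m^d-(N-m)^d\bigr)\asymp n^{d+1}.
\]
So $\GKdim B=d+2$. Theorem~\ref{th:GK} excludes $\kappa=0$, and hence $\kappa=1$.
\end{proof}

\end{document}
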